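\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\begin{document}

\title{The Atiyah--Sutcliffe inequality for thin configurations\\ of any number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atiyah and Sutcliffe conjectured that the normalised Atiyah determinant of $n$ points in Euclidean three-space has modulus at least one. For every $n$, we prove this, with a positive correction term, whenever all the triangles spanned by the points are sufficiently thin. For five points we also prove Atiyah's non-vanishing conjecture near every collision, and on an explicit open set. The general five-point case is not settled here.
\end{abstract}

Each of $n$ distinct points in ${\mathbb R}^3$ sees the others in $n-1$ directions, and these are the roots of a binary form of degree $n-1$. Atiyah \cite{a1,a2} conjectured that the $n$ forms are linearly independent. Atiyah and Sutcliffe \cite{as} conjectured more precisely that their normalised determinant satisfies $|D|\ge1$. For four points, Eastwood and Norbury \cite{en} proved the first conjecture and Bou Khuzam and Johnson \cite{bj} the second. For larger $n$ the inequality is known on special families, such as $n-1$ collinear points with one further point \cite{d} and regular polygons \cite{mp}.

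The inequality is sharp on a large set. Equality holds for collinear points. It also holds in the limit for a collinear arrangement of small collinear clusters with unrelated axes, and this nesting can be repeated to any depth. Near these configurations continuity says nothing about the inequality. They are exactly the limits in which every triangle becomes thin, meaning that the ratio of its inradius to its circumradius tends to zero. Theorem~\ref{thin} proves the inequality on a neighbourhood of this entire set, for every~$n$.

We then turn to five points. Theorems \ref{coll} and \ref{gram} confine any counterexample to Atiyah's conjecture to a compact set of shapes and give a condition it must satisfy. They fall short of excluding it. The last section answers a question left open in~\cite{en}.

\section{Normalisation}
Identify ${\mathbb C}^2$ with the linear forms $w=w_0X+w_1Y$, and put
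$$w^*=-\bar w_1X+\bar w_0Y,\qquad \langle v,w\rangle=\bar v_0w_0+\bar v_1w_1,\qquad [v,w]=v_0w_1-v_1w_0=\langle v^*,w\rangle .$$
A unit form $w$ lifts the unit vector $\hat w=(|w_0|^2-|w_1|^2,\,2\bar w_0w_1)\in{\mathbb R}\times{\mathbb C}$, and $w^*$ lifts $-\hat w$. We call the first coordinate vertical. The numbers $|\langle v,w\rangle|$ and $|[v,w]|$ are the cosine and sine of half the angle between $\hat v$ and $\hat w$.

A \emph{system} is any family of unit vectors $\hat u_{ij}=-\hat u_{ji}$, for $i\neq j$. A configuration gives the system in which $\hat u_{ij}$ points from $x_i$ to $x_j$. For $i<j$ choose a unit lift $u_{ij}$ and set $u_{ji}=u_{ij}^*$. Let $D$ be the determinant of the forms
$$p_i=\prod_{j\ne i}u_{ij}$$
in the basis $X^{n-1},X^{n-2}Y,\dots,Y^{n-1}$. The entries of $w\otimes w^*$ are affine functions of $\hat w$, so $D$ is affine in each $\hat u_{ij}$. It is unchanged by rotations and relabelling, and is conjugated by reflections \cite{a2,as}. It equals $1$ for collinear points.

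For a triangle $T$ with angles $A,B,C$, put
$$Z(T)=\sin\tfrac A2\sin\tfrac B2\sin\tfrac C2=\tfrac14(\cos A+\cos B+\cos C-1)\in[0,\tfrac18].$$
Then $4Z(T)$ is the ratio of inradius to circumradius, and the determinant of the three vertices is $1+Z(T)$; see \cite{mp}.

Suppose the labels are divided into blocks, and that between different blocks $\hat u_{ij}$ depends only on the blocks. The forms in a block are then a common factor times the forms of that block on its own. Hence
\begin{equation}\label{cluster}
D=D'\prod_{\text{blocks }I}D(I),
\end{equation}
where $D'$ is the value obtained when each block is replaced by a collinear system, with any axis. This is the familiar cluster decomposition \cite{a2,as}. When the directions between blocks come from distinct points, which we call \emph{sites}, we call $D'$ the \emph{weighted determinant} of the sites. The weights are the sizes of the blocks; compare~\cite{gs}.

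\section{The thin case}
Write $\tau=\sum_TZ(T)$, summed over all triples of points.

\begin{thm}\label{thin}
For every $n\ge3$ there are $\varepsilon_n,c_n>0$ such that every configuration of $n$ points in ${\mathbb R}^3$ with $\tau\le\varepsilon_n$ satisfies
$$|D|\ \ge\ \Re D\ \ge\ 1+c_n\tau .$$
\end{thm}

No assumption is made on the ratios of the distances. A nested collinear arrangement can be disturbed by bending one of its lines or by giving one of its clusters positive size. We first show that each of these increases $\Re D$.

\begin{lem}\label{bend}
Fix weights and a collinear configuration of sites. For nearby sites, let $\delta$ be their greatest distance from the line through the two extreme ones. The weighted determinant is $1+O(\delta^2)$, and its real part is at least $1+c\delta^2$ for some $c>0$.
\end{lem}

\begin{proof}
Consider any system in which, for $i<j$, the vector $\hat u_{ij}$ is a positive multiple of $(1,s_{ij})$ with $s_{ij}$ small. Up to the factor $(1+|a_{ij}|^2)^{-1/2}$, we have
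$$u_{ij}=X+a_{ij}Y,\qquad u_{ji}=Y-\bar a_{ij}X,\qquad a_{ij}=\tfrac12s_{ij}+O(|s|^3).$$
Put $A_i=\sum_{k>i}a_{ik}$ and $B_i=\sum_{j<i}\bar a_{ji}$. In the $i$th row of the unnormalised matrix, the diagonal entry is $1-A_iB_i+O(|s|^4)$. Its left and right neighbours are $-B_i$ and $A_i$, up to $O(|s|^3)$. An entry at distance $r$ from the diagonal is $O(|s|^r)$. Therefore
$$D=1+\sum_{i<n}A_i(B_{i+1}-B_i)-\sum_{j<k}|a_{jk}|^2+O(|s|^4)=1+\frac14\sum_{j<k}T_{jk}+O(|s|^4),$$
where
$$T_{jk}=\sum_{j\le i<k}s_{ik}\bar s_{j,i+1}-\sum_{j<i<k}s_{ik}\bar s_{ji}-|s_{jk}|^2 .$$
Expanding shows that $T_{jk}$ is unchanged when one constant is added to all the slopes.

Now let the system come from points $(h_i,z_i)$ with $h_1<\dots<h_n$, so that $s_{ij}=(z_j-z_i)/(h_j-h_i)$. Fix $j<k$, and let $w_i$ be the horizontal displacement of the $i$th point from the chord joining the $j$th and $k$th. After subtracting $s_{jk}$ from all slopes, we have $s_{ji}=w_i/(h_i-h_j)$ and $s_{ik}=-w_i/(h_k-h_i)$. Thus
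$$T_{jk}=\sum_{j<i<k}|y_i|^2-\sum_{j<i<k-1}\rho_i\,y_i\bar y_{i+1},$$
where
$$y_i=\frac{w_i}{\sqrt{(h_i-h_j)(h_k-h_i)}},\qquad
\rho_i=\sqrt{\frac{(h_i-h_j)(h_k-h_{i+1})}{(h_{i+1}-h_j)(h_k-h_i)}}<1 .$$
The real form $\sum t_i^2-\sum t_it_{i+1}$ is positive definite. Hence $\Re T_{jk}\ge\lambda\sum|y_i|^2$, with $\lambda>0$ depending only on $n$. Keeping only the chord from the first point to the last, we obtain
$$\Re\sum_{j<k}T_{jk}\ \ge\ \frac{4\lambda}{(h_n-h_1)^2}\sum_i|w_i|^2 .$$

This inequality does not involve the spacing. It therefore survives when vertical strings of points shrink to weighted sites. Taking the line through the extreme sites to be vertical makes every slope $O(\delta)$, and the lemma follows.
\end{proof}

The next lemma concerns a weighted and infinitesimal relative of the almost collinear configurations of~\cite{d}.

\begin{lem}\label{open}
Fix weighted sites on a line, one of them at the origin with weight $m\ge2$, and at least one elsewhere. Replace the site at the origin by points $\eta\xi_1e,\dots,\eta\xi_me$, where $\xi_1\le\dots\le\xi_m$ are not all equal and the unit vector $e$ makes an angle $\theta$ with the line. Equal $\xi_i$ form a single site. Then
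$$\frac{\partial D}{\partial\eta}\Big|_{\eta=0^+}\ \ge\ \frac{(\xi_m-\xi_1)\sin^2\theta}{2m}\sum_k\frac1{|h_k|},$$
where the $h_k$ are the positions of the other sites, repeated according to weight.
\end{lem}

\begin{proof}
Take the line to be vertical and $e=(\cos\theta,\sin\theta)$. Put
$$c=\cos\tfrac\theta2,\qquad s=\sin\tfrac\theta2,\qquad u=cX+sY,\qquad f_i=u^{m-i}(u^*)^{i-1}.$$
Use the axis $e$ for the sites in the cluster and the vertical axis for the others. Let $b$ be the total weight below the origin. Let $\alpha$ and $\beta$ be the sums of $1/(2|h_k|)$ above and below the origin respectively.

Set $X=1$ and $Y=t$. Modulo $\eta^2$, the forms belonging to the cluster are
$$t^bf_i\,\bigl(1-\eta\xi_i\sin\theta\,(\alpha t+\beta/t)\bigr).$$
At $\eta=0$ the other forms are the monomials other than $t^b,\dots,t^{b+m-1}$. The first-order change in each of them involves only the two adjacent monomials.

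The derivative of $D$ is the trace of the first-order change, computed in the unperturbed basis. So
$$\frac{\partial D}{\partial\eta}\Big|_{\eta=0^+}=-2cs\sum_i\xi_i(\alpha S_{ii}+\beta S'_{ii}).$$
Here $S$ and $S'$ are multiplication by $t$ and by $1/t$, truncated to the span of $1,\dots,t^{m-1}$ and written in the basis $f_i$. We may assume $cs\ne0$.

In homogeneous terms $Sf_i=(Yf_i-s^{m-i}c^{i-1}Y^m)/X$. Substitute $u=1$ and $u^*=w$, so that $X=c-sw$ and $Y=s+cw$. The coefficient of $w^{i-1}$ gives
$$cs\,S_{ii}=s^2-\sum_{j<i}\binom mjc^{2j}s^{2(m-j)}={\mathbb P}(N\ge i)-c^2,$$
where $N$ is binomial with parameters $m$ and $c^2$. Consequently
$$cs\sum_{i\le r}S_{ii}={\mathbb E}\Bigl[\min(N,r)-\frac{rN}m\Bigr].$$
This is zero for $r=m$. For $0<r<m$ it is at least
$$\frac1m\,{\mathbb P}(0<N<m)\ \ge\ \frac{2c^2s^2}m .$$
Interchanging $X$ and $Y$ gives the same statements for $S'$, with $c$ and $s$ interchanged. Summation by parts completes the proof.
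\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
If $\tau=0$ the points are collinear and $D=1$. It is therefore enough to show that every sequence of configurations with $0<\tau\to0$ has a subsequence along which $(\Re D-1)/\tau$ is bounded below by a positive constant.

\emph{Coordinates.} We use the standard coordinates near the boundary of the compactified configuration space \cite{fm,ax}. Pass to a subsequence along which all directions converge and all ratios of distances converge in $[0,\infty]$. Given a set $v$ of at least two labels, with diameter $\ell_v$, its \emph{children} are the classes of the relation $|x_i-x_j|/\ell_v\to0$. Starting from the set of all labels, this produces a tree. Call its members with at least two labels \emph{nodes}.

Let $x_v$ be the point of $v$ with least label. For a child $c$ of a node $v$, put
$$y_{vc}=(x_c-x_v)/\ell_v ,$$
and put $\eta_c=\ell_c/\ell_v$ if $c$ is itself a node. Then $\eta\to0$ and $y\to y^0$. For each $v$ the points $y^0_{vc}$ are distinct, and they are collinear because $\tau\to0$.

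If $v\supset c\supset d\supset\cdots$ is the chain leading to the label $i$, then
$$(x_i-x_v)/\ell_v=y_{vc}+\eta_cy_{cd}+\cdots .$$
Apply this at the smallest node containing both $i$ and $j$. It shows that $\hat u_{ij}$ extends to a real-analytic function of $(\eta,y)$ on a full neighbourhood of $(0,y^0)$. Hence so do $D$ and, by the cosine formula for $Z$, also $\tau$.

For each node $v$, one child has $y_{vc}=0$. Let $e_v$ be the direction from it to another fixed child. Let $z$ be the list, over all $v$ and $c$, of the components of $y_{vc}$ perpendicular to $e_v$. Let $\bar y$ be obtained from $y$ by setting $z=0$. For a node $v$ other than the root, let $\vartheta_v$ be the sine of the angle between $e_v$ and the axis of its parent. This need not tend to zero. Put
$$E=|z|^2+\sum_v\eta_v\vartheta_v^2 .$$
We shall show that $\tau=O(E)$ and that eventually $\Re D-1\ge cE$ with $c>0$.

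\emph{Vanishing.} For a set $S$ of nodes other than the root, let
$$M_S=\{y:\ z=0,\ \vartheta_v=0\text{ for all }v\in S\}.$$
If $y^0\in M_S$, then near $y^0$ this is a submanifold, and the distance to it is comparable with $|z|+\sum_{v\in S}\vartheta_v$. Indeed, the axes $e_v$ vary independently, and the conditions on them lie along the edges of a tree.

Let $\eta_S$ be $\eta$ with the coordinates outside $S$ set to zero, the others being small and positive. Let $\Phi$ be either $D-1$ or $\tau$. We claim that $\Phi(\eta_S,y)$ and its gradient in $y$ vanish on $M_S$.

By \eqref{cluster}, $D(\eta_S,y)$ is a product of weighted determinants, one for each node outside $S$. Their sites are collinear when $y\in M_S$, so for $D-1$ the claim follows from Lemma~\ref{bend}. The function $\tau(\eta_S,y)$ is non-negative. It vanishes on $M_S$, where every triple has a zero angle. This proves the claim for $\tau$.

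\emph{Expansion.} By inclusion and exclusion,
$$\Phi=\sum_S\Bigl(\prod_{v\in S}\eta_v\Bigr)G_S,\qquad
\Bigl(\prod_{v\in S}\eta_v\Bigr)G_S(\eta_S,y)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\Phi(\eta_{S'},y).$$
The functions $G_S$ are analytic, because the alternating sum vanishes whenever $\eta_v=0$ for some $v\in S$. Since $M_S\subset M_{S'}$, both $G_S$ and its gradient in $y$ vanish on $M_S$. By analyticity this holds for all small $\eta$, and so it also holds for the derivatives of $G_S$ in $\eta$. Therefore
$$G_S,\ \partial_\eta G_S=O\Bigl(|z|^2+\sum_{v\in S}\vartheta_v^2\Bigr),\qquad
\nabla_yG_S=O\Bigl(|z|+\sum_{v\in S}\vartheta_v\Bigr).$$
If $y^0\notin M_S$ these estimates are trivially true.

It follows that the terms with $|S|\ge2$ are $o(E)$. For $S=\{v\}$ we have
$$\eta_vG_{\{v\}}(\eta_v,y)=\eta_vG_{\{v\}}(0,\bar y)
+O\bigl(\eta_v^2(|z|^2+\vartheta_v^2)+\eta_v|z|(|z|+\vartheta_v)\bigr).$$
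The error is again $o(E)$, since $\eta_v|z|\vartheta_v\le\sqrt{\eta_v}\,E$. Thus
\begin{equation}\label{exp}
\Phi=\Phi(0,y)+\sum_v\eta_v\,\frac{\partial\Phi}{\partial\eta_v}(0,\bar y)+o(E),
\end{equation}
and every term on the right is $O(E)$. In particular $\tau=O(E)$.

Finally take $\Phi=D-1$. The value $D(0,y)$ is the product over the nodes of the weighted determinants of their children. So Lemma~\ref{bend} gives $\Re\Phi(0,y)\ge c|z|^2$.

When $y=\bar y$ and only $\eta_v$ is non-zero, all the factors of $D$ equal $1$ except the one belonging to the parent of $v$. That factor is of the kind treated in Lemma~\ref{open}. Hence $\partial\Phi/\partial\eta_v(0,\bar y)\ge c\vartheta_v^2$, uniformly for $y$ near $y^0$. Now \eqref{exp} gives $\Re D-1\ge cE-o(E)$, as required.
\end{proof}

This proof uses compactness and gives no numerical value for $\varepsilon_n$.

\section{The case $n=5$}
We shall use the following result of Bou Khuzam and Johnson \cite[\S\S4--5]{bj}, whose proof is computer-aided and starts from the formula of \cite{en}. For any four points,
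\begin{equation}\label{bj}
\Re D\ \ge\ \prod_T\sqrt{1+Z(T)},
\end{equation}
the product being over the four faces.

\begin{thm}\label{coll}
The weighted determinant of four sites with weights $(2,1,1,1)$ has real part at least $0.39$. Consequently there is $\varepsilon>0$ such that $|D|>1/3$ for any five points whose smallest distance is at most $\varepsilon$ times their largest.
\end{thm}

\begin{proof}
Let $o$ be the double site and $x_1,x_2,x_3$ the others. Throughout, $\{j,k,l\}=\{1,2,3\}$. Let $a_k$ lift the direction from $x_k$ to $o$, and put $f_k=u_{kj}u_{kl}$ and $g=a_1^*a_2^*a_3^*$.

For $m=0,1,2$, let $D_m$ be the determinant when $o$ has weight $m$. Its rows are the three forms $a_k^mf_k$, followed by $g$ times the monomials of degree $m-1$. Let $f\mapsto f(l)$ be the evaluation of forms that sends a linear form $w$ to $\langle a_l,w\rangle$. These three evaluations kill $g$. Reducing modulo $g$ and using Vandermonde's formula gives
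$$\Delta D_m=\sum_{\pi\in{\mathcal S}_3}\operatorname{sgn}(\pi)K_\pi^mF_\pi,\qquad
K_\pi=\prod_k\langle a_{\pi k},a_k\rangle,\qquad F_\pi=\prod_kf_k(\pi k),$$
where $\Delta=\prod_{k<l}\overline{[a_k,a_l]}$. By continuity we may assume $\Delta\ne0$.

Put $s_j=|[a_k,a_l]|=|\hat a_k-\hat a_l|/2$. Then $K_\pi$ is $1$ for the identity and $1-s_j^2$ for the transposition $(kl)$. For the two cycles it takes conjugate values $\zeta,\bar\zeta$, with
$$\kappa:=\Re\zeta=1-\tfrac12\sum_js_j^2=\tfrac18\bigl(|\hat a_1+\hat a_2+\hat a_3|^2-1\bigr),\qquad
|\Im\zeta|=\tfrac14|\det(\hat a_1,\hat a_2,\hat a_3)|.$$
In particular $-1/8\le\kappa\le1$. We form the combination
\begin{equation}\label{rec}
D_2-(1+\kappa)D_1+\kappa D_0=\sum_\pi\operatorname{sgn}(\pi)\frac{(K_\pi-1)(K_\pi-\kappa)}{\Delta}F_\pi ,
\end{equation}
in which, as we now check, each term stays bounded even when $\Delta$ is small. The identity contributes nothing.

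\emph{Transpositions.} The $s_j$ satisfy the triangle inequality. So the coefficient of $F_{(kl)}$ has modulus
$$\frac{s_j^2\,|s_k^2+s_l^2-s_j^2|}{2s_1s_2s_3}\le s_j .$$
Two of the six factors of $F_{(kl)}$ are $\langle a_l,u_{kl}\rangle$ and $\langle a_k,u_{lk}\rangle$. Their moduli are the sines of the half-angles at $x_l$ and $x_k$ in the triangle $ox_kx_l$. This term therefore has modulus at most $Z_j:=Z(ox_kx_l)$.

\emph{Cycles.} Suppose $s_3$ is the largest. From $|\zeta|^2=\prod(1-s_j^2)$ we get
$$|\zeta-1|^2\le s_1^2s_2^2+s_1^2s_3^2+s_2^2s_3^2\le s_3^2(2s_1^2+s_2^2).$$
The determinant of three unit vectors is at most the product of the sines of two of their mutual angles, so
$$(\Im\zeta)^2\le s_1^2(1-s_1^2)\,s_2^2(1-s_2^2).$$
By the inequality of arithmetic and geometric means, the squared modulus of either coefficient is at most
$$(2s_1^2+s_2^2)(1-s_1^2)(1-s_2^2)\le\tfrac12 .$$

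Next put $r_k=|x_k-o|$ and $r_{kl}=|x_k-x_l|$. The half-angle formula gives
$$|\langle a_l,u_{kl}\rangle|^2=\frac{(r_k+r_l-r_{kl})(r_k-r_l+r_{kl})}{4r_lr_{kl}}
\le\frac12\Bigl(1+\frac{r_k-r_l}{r_{kl}}\Bigr).$$
Around a cycle, the three ratios $(r_k-r_l)/r_{kl}$ have sum at most $1$. Indeed, each is at most $1$, and if two are positive then the triangle inequality makes the third at most minus the smaller of them. Hence the product of the three factors $\langle a_{\pi k},u_{k,\pi k}\rangle$ has modulus at most $(2/3)^{3/2}$.

The other three factors are of the form $\langle a_j,u_{kl}\rangle$ for one cycle and $\langle a_j,u_{lk}\rangle$ for the other. Their squared moduli add up to $1$ in pairs. By the Cauchy--Schwarz inequality, the moduli of the two triple products have sum at most $1$. So the cycles together contribute at most $(2/3)^{3/2}/\sqrt2<0.385$ to \eqref{rec}.

Put $Z_0=Z(x_1x_2x_3)$, so that $D_0=1+Z_0$. Since $\sqrt{1+x}\ge1+0.48x$ on $[0,1/8]$, inequality \eqref{bj} gives $\Re D_1\ge1+0.48(Z_0+Z_1+Z_2+Z_3)$. Then \eqref{rec} yields
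\begin{align*}
\Re D_2&\ge1+(0.48-0.52\kappa)Z_0-(0.52-0.48\kappa)(Z_1+Z_2+Z_3)-0.385\\
&\ge1-\tfrac18(0.04)-\tfrac38(0.58)-0.385>0.39 .
\end{align*}

By \eqref{cluster}, every weighted determinant of total weight five with two or three sites is a limit of values of $D_2$. It therefore obeys the same bound. Now take a sequence of five-point configurations whose ratio of smallest to largest distance tends to zero. A subsequence converges to a system with two, three or four blocks at distinct sites. Each block is a limit of configurations of at most four points, so its determinant has modulus at least $1$. Hence $|D|\ge0.39$ in the limit, which proves the second assertion.
\end{proof}

Away from collisions we use the Gram matrix of the forms, as Malkoun \cite{m} did for four points. Write $U_i=\sum_{j\ne i}\hat u_{ij}$.

\begin{thm}\label{gram}
If five points satisfy $|U_i|^2>8$ for every $i$, their Atiyah determinant is non-zero.
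\end{thm}

\begin{proof}
The first part of the calculation holds for all $n$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices and put $\rho(y)=(1+y\cdot\sigma)/2$. This matrix is positive semidefinite for $|y|\le1$, and is the projection onto a lift of $y$ for $|y|=1$. Let $\operatorname{av}_S$ and $\operatorname{av}_B$ denote averages over the unit sphere and ball. The formula
$$\Bigl\langle\prod_k a_k,\prod_k b_k\Bigr\rangle=n!\operatorname{av}_S\prod_k\langle a_k,\rho\,b_k\rangle$$
is the $L^2$ inner product on forms of degree $n-1$, suitably scaled.

Let $i\ne j$. Since $u_{ij}\perp u_{ji}$, the factor $\langle u_{ij},\rho u_{ji}\rangle$ in $\langle p_i,p_j\rangle$ equals $q\cdot y$, where $q=\langle u_{ij},\sigma u_{ji}\rangle/2$. The divergence theorem gives
$$\operatorname{av}_S\,(q\cdot y)F=\tfrac13\operatorname{av}_B\,q\cdot\nabla F .$$
The operator $\sum_a\sigma_a\otimes\sigma_a$ is twice the interchange of factors minus the identity. Hence
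$$2q\cdot\nabla\langle u_{ik},\rho u_{jk}\rangle=\langle u_{ij},u_{jk}\rangle\langle u_{ik},u_{ji}\rangle=\overline{[u_{ij},u_{ik}]}\,[u_{jk},u_{ji}].$$

Give each triangle $T$ a cyclic order, and put $b_i^T=[u_{ij},u_{ik}]$ when this order is $(i,j,k)$. For $i,j\in T$ define
$$H^T_{ij}=\frac{n!}6\,\overline{b_i^T}\,b_j^T\operatorname{av}_B\prod_{l\notin T}\langle u_{il},\rho u_{jl}\rangle,$$
and set the other entries to zero. Each $H^T$ is positive semidefinite. We have just shown that the Gram matrix $G$ agrees with $H=\sum_TH^T$ off the diagonal.

Now let $n=5$ and fix $i$. Put $\gamma_{jk}=\hat u_{ij}\cdot\hat u_{ik}$. Let $\Gamma$ be the sum of these six numbers, and $\Pi$ the sum of the three products $\gamma_{jk}\gamma_{lm}$ over complementary pairs. The moments of the sphere and ball give
$$G_{ii}=\tfrac{120}{16}\bigl(1+\tfrac13\Gamma+\tfrac1{15}\Pi\bigr),\qquad
H_{ii}=\sum_{\{j,k\}}\tfrac12(1-\gamma_{jk})(5+\gamma_{lm})=15-2\Gamma-\Pi .$$
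Moreover $3-\Gamma+\Pi=\sum(1-\gamma_{jk})(1-\gamma_{lm})\ge0$ and $|U_i|^2=4+2\Gamma$. Therefore
$$G_{ii}-H_{ii}=\tfrac32(3\Gamma+\Pi-5)\ \ge\ 3(|U_i|^2-8)>0,$$
and $G$ is positive definite.
\end{proof}

The hypothesis holds for the regular pentagon and for the equilateral triangular bipyramid with its apexes at the poles of a sphere and its base on the equator. It always holds on average for non-collinear points, since $\sum_i|U_i|^2=40+8\tau$. What remains of the five-point conjecture is the compact set of shapes with distance ratio at least $\varepsilon$, with $\tau\ge\varepsilon_5$, and with $|U_i|^2\le8$ for some~$i$. The arguments here do not cover that set.

\section{The planar case}
Eastwood and Norbury \cite{en} showed that, for $n$ coplanar points, $D\prod_{i<j}2r_{ij}$ is a rational function of the distances $r_{ij}$. They suspected that a polynomial expression exists. This follows from the affine dependence noted in Section~1.

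\begin{thm}
For every $n$, the function $\Re D\cdot\prod_{i<j}r_{ij}$ on configurations in ${\mathbb R}^3$ is a polynomial in the distances. For coplanar points the same is true of $D\prod_{i<j}r_{ij}$.
\end{thm}

\begin{proof}
Since $D$ is affine in each $(x_j-x_i)/r_{ij}$, the function is a sum of monomials in the $r_{ij}$ whose coefficients are polynomials in the vectors $x_j-x_i$. Both the function and the monomials are invariant under ${\mathrm O}(3)$, so we may average the coefficients over this group. By the first fundamental theorem of invariant theory, they become polynomials in the inner products of the vectors $x_j-x_i$. These are linear combinations of squared distances. For coplanar points $D$ is real.
\end{proof}

\end{document}
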